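\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathscr A}
\newcommand{\HH}{\mathscr H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ho}{\mathrm H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}
\newtheorem{definition}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{remark}
\newtheorem{oss}{Remark}
\newtheorem{es}[teo]{Example}

\title{Minimality of toric arrangements by gluing tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that complements of toric arrangements are minimal spaces, and so have torsion-free integer cohomology. For complexified arrangements this is a theorem of d'Antonio and Delucchi. The present proof applies to all toric arrangements.

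We cover the complement by thickened copies of the compact torus, one for each chamber of a real hyperplane arrangement, and glue them in order of distance from a generic point.
\end{abstract}

\section*{Introduction}

Let $K_1,\dots,K_n$ be level sets of nontrivial characters of $(\C^*)^d$. They form a \emph{toric arrangement} $\A$, with complement
\[
  M(\A):=(\C^*)^d\setminus (K_1\cup\dots\cup K_n).
\]
The arrangement is \emph{complexified} if all the levels have modulus one. For every toric arrangement, complexified or not, we show that
\begin{itemize}
\item[(a)] $M(\A)$ is \emph{minimal}: it is homotopy equivalent to a CW complex whose number of $k$-cells is the Betti number $\beta_k(M(\A))$, for all $k$;
\item[(b)] all integer homology and cohomology groups of $M(\A)$ are free abelian.
\end{itemize}

In the complexified case, (a) and (b) are the main result of d'Antonio and Delucchi \cite{dD}. Their proof stratifies the toric Salvetti complex and identifies the strata by means of colimits of acyclic categories. It then collapses the strata by discrete Morse theory, and compares the number of remaining cells with the known Betti numbers.

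Here we work in $M(\A)$ itself. In polar coordinates each $K_i$ is the product of a hypersurface of the compact torus and a real hyperplane. Each chamber of these hyperplanes determines an open subset of $M(\A)$ that retracts onto a compact torus. If the chambers are suitably ordered, each torus is glued to the earlier ones along the complement of finitely many parallel subtori. This produces the cells, and an excision argument shows that they all survive in homology. The proof needs only elementary convexity and textbook algebraic topology. No result on arrangements is assumed, not even the formula for the Betti numbers.

\subsubsection*{Background}

\paragraph{Combinatorics.}
Delucchi \cite{De} built the Salvetti complex of a central real arrangement one chamber at a time, and showed that the part added by a chamber is governed by a single flat. The same strategy underlies \cite{dD}, and we follow it too. The order we use is due to Lofano and Paolini \cite{LP}, who treated affine hyperplane arrangements by sorting the chambers according to their distance from a generic point. (Such distance functions also occur in the work of Goresky and MacPherson on subspace arrangements \cite[Part III]{GM}.) Our Lemma \ref{lem:key} is a version, for arbitrary subarrangements, of the fact from \cite{LP} that this order is ``valid''.

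\paragraph{Topology.}
Complements of complex hyperplane arrangements are minimal by theorems of Randell \cite{Ra} and of Dimca and Papadima \cite{DP}. In the toric case the Betti numbers were found by Looijenga \cite{Lo} and by De Concini and Procesi \cite{DCP}. After \cite{dD}, Callegaro and Delucchi \cite{CD} obtained (b) for all toric arrangements. Saini \cite{Sa} deduced (a) from \cite{dD} when the characters are linearly independent. We do not know of an earlier proof of (a) in general.

Two of our constructions have precedents for complexified hyperplane arrangements. Our open cover is a toric analogue of Proudfoot's non-Hausdorff model \cite{Pr}, which is glued from copies of $\R^d$ indexed by the chambers. The closed sets that detect homology in Lemma \ref{lem:inj} play the role of the Borel--Moore cycles of Ito and Yoshinaga \cite{IY}.

\subsubsection*{Outline}

\begin{itemize}
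\item Section \ref{sec:hyp} orders the chambers of a real arrangement and proves the one combinatorial lemma we need.
\item Section \ref{sec:toric} constructs the open cover of $M(\A)$.
\item Section \ref{sec:gluing} describes the pair of spaces contributed by each chamber.
\item Section \ref{sec:min} counts cells and computes homology, which proves (a) and (b).
\item Section \ref{sec:affine} applies the same argument to complexified hyperplane arrangements.
\end{itemize}

\section{Real arrangements of hyperplanes}\label{sec:hyp}

\subsection{Chambers}

Let $\HH=(H_1,\dots,H_n)$ be a list of affine hyperplanes in $V=\R^d$, with repetitions allowed. For $I\subseteq[n]=\{1,\dots,n\}$ put $X_I:=\bigcap_{i\in I}H_i$, so that $X_\emptyset=V$. The nonempty sets $X_I$ are the \emph{flats}. The \emph{chambers} are the connected components of $V\setminus\bigcup_i H_i$.

\begin{definition}
For a chamber $C$ and $I\subseteq[n]$, let $C_I$ be the intersection, over $i\in I$, of the open halfspaces bounded by $H_i$ that contain $C$.
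\end{definition}

\begin{oss}\label{oss:chambers}
The open convex sets $C_I$, for fixed $I$, are the components of $V\setminus\bigcup_{i\in I}H_i$. In particular, if $C_I$ meets $D_I$ then $C_I=D_I$, and this happens exactly when $D\subseteq C_I$. The closure $\overline{C_I}$ is the intersection of the corresponding closed halfspaces, so it contains $X_I$. It is also the union of the closures of the chambers contained in $C_I$.
\end{oss}

\subsection{The Euclidean order}

The squared distance from a flat is a polynomial function on $V$ whose zero set is that flat. Distinct flats thus give distinct polynomials, and we can fix a point $p\in V$ such that
\begin{equation}\label{eq:generic}
  \dist(p,X)\neq\dist(p,Y)\quad\text{for all flats } X\neq Y.
\end{equation}
Fix a total order $\prec$ on the chambers along which $\dist(p,\overline C)$ is nondecreasing. Ties are broken arbitrarily.

\begin{definition}
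For a chamber $C$, let $q_C$ be the point of $\overline C$ nearest to $p$, and put
\[
  J_C:=\{i\mid q_C\in H_i\},\qquad X_C:=X_{J_C},\qquad k_C:=\codim X_C .
\]
A set $I\subseteq[n]$ \emph{shields} $C$ if $C_I$ contains no chamber $D\prec C$.
\end{definition}

The set $[n]$ shields every chamber, and any superset of a set shielding $C$ also shields $C$.

\begin{lemma}\label{lem:key}
If $I$ shields $C$, then $X_{I\cap J_C}=X_C$ and $I\cap J_C$ shields $C$.
\end{lemma}

\begin{proof}
Write $q=q_C$ and $J=J_C$. No chamber in $C_I$ precedes $C$, so $q$ minimizes the distance from $p$ on $\overline{C_I}$. The convex sets $\overline{C_I}$ and $\overline{C_{I\cap J}}$ coincide near $q$, because $q\notin H_i$ for $i\notin J$. A local minimum of a strictly convex function on a convex set is its unique global minimum. Hence
\begin{equation}\label{eq:nearest}
  q \text{ is the unique point of }\overline{C_{I\cap J}}\text{ nearest to }p.
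\end{equation}

Since $q\in X_{I\cap J}\subseteq\overline{C_{I\cap J}}$, we get $\dist(p,X_{I\cap J})=|p-q|$. The same argument for the shielding set $[n]$ gives $\dist(p,X_J)=|p-q|$. By \eqref{eq:generic} the two flats are equal.

Now let $D\preceq C$ be a chamber in $C_{I\cap J}$. Then $|p-q_D|\leq|p-q|$, so $q_D=q$ by \eqref{eq:nearest}. Thus $q\in\overline C\cap\overline D$, and no $H_i$ with $i\notin J$ separates $C$ from $D$. It follows that $D\subseteq C_I$. As $I$ shields $C$, we conclude that $D=C$.
\end{proof}

\section{Toric arrangements}\label{sec:toric}

\subsection{Polar coordinates}

Fix a toric arrangement $\A=\{K_1,\dots,K_n\}$, where
\[
  K_i=\{z\in(\C^*)^d\mid\chi_i(z)=a_i\},\qquad
  \chi_i(z)=z^{\alpha_i},\quad \alpha_i\in\Z^d\setminus\{0\},\quad a_i\in\C^*.
\]
The characters need not be primitive, nor span a lattice of rank $d$. We write $M$ for $M(\A)$.

Let $T=(S^1)^d$. We identify $(\C^*)^d$ with $T\times V$ by $z_j=\theta_je^{x_j}$, and denote by $\pi$ the projection to $T$. Since $\chi_i(z)=\chi_i(\theta)e^{\langle\alpha_i,x\rangle}$, we have $K_i=K_i^c\times H_i$ with
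\[
  K_i^c:=\{\theta\in T\mid \chi_i(\theta)=a_i/|a_i|\},\qquad
  H_i:=\{x\in V\mid\langle\alpha_i,x\rangle=\log|a_i|\}.
\]
We apply Section \ref{sec:hyp} to this list of hyperplanes. Setting $I(\theta):=\{i\mid\theta\in K_i^c\}$, we have
\begin{equation}\label{eq:M}
  M=\{(\theta,x)\in T\times V\mid x\notin H_i\text{ for all }i\in I(\theta)\}.
\end{equation}

\subsection{An open cover of the complement}

\begin{definition}
For a chamber $C$ put
\[
  U_C:=\{(\theta,x)\mid x\in C_{I(\theta)}\},\qquad
  Z_C:=\{\theta\in T\mid I(\theta)\text{ shields }C\},
\]
and let $M_{\prec C}:=\bigcup_{D\prec C}U_D$ and $M_{\preceq C}:=M_{\prec C}\cup U_C$.
\end{definition}

\begin{lemma}\label{lem:cover}
The sets $U_C$ form an open cover of $M$. For every chamber $C$,
\begin{equation}\label{eq:overlap}
  U_C\cap M_{\prec C}=U_C\setminus\pi^{-1}(Z_C),
\end{equation}
and $\pi:(U_C,U_C\cap M_{\prec C})\to(T,T\setminus Z_C)$ is a homotopy equivalence of pairs.
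\end{lemma}

\begin{proof}
The set $U_C$ is open, being the complement in $T\times V$ of the closed sets $K_i^c\times(V\setminus C_{\{i\}})$. The union of all $U_C$ is $M$ by \eqref{eq:M} and Remark \ref{oss:chambers}. By the same remark, a point $(\theta,x)\in U_C$ lies in $U_D$ if and only if $D\subseteq C_{I(\theta)}$. This holds for some $D\prec C$ if and only if $\theta\notin Z_C$, which proves \eqref{eq:overlap}.

Choose $x_C\in C$. Every $C_{I(\theta)}$ is convex and contains $x_C$. Moving $x$ along the segment to $x_C$ therefore retracts $U_C$ onto $T\times\{x_C\}$ without changing $\theta$. So $s_C(\theta):=(\theta,x_C)$ is a homotopy inverse of $\pi$ as a map of pairs.
\end{proof}

\section{The topology of the pieces}\label{sec:gluing}

We now determine the pair $(T,T\setminus Z_C)$.

\begin{lemma}\label{lem:Z}
The set $Z_C$ is a union of finitely many cosets (possibly none) of a subtorus $S\subseteq T$ of codimension $k_C$. On each of these cosets the set $I(\theta)\cap J_C$ is constant and shields $C$.
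\end{lemma}

\begin{proof}
By Lemma \ref{lem:key}, $\theta\in Z_C$ if and only if $I(\theta)\cap J_C$ shields $C$. Therefore
\begin{equation}\label{eq:Z}
  Z_C=\bigcup_{\substack{I\subseteq J_C\\ I\text{ shields }C}}\ \bigcap_{i\in I}K_i^c .
\end{equation}
Every $I$ in this union satisfies $X_I=X_C$, again by Lemma \ref{lem:key}. So the Lie algebra $\bigcap_{i\in I}\alpha_i^\perp$ of the compact group $G_I:=\{\theta\in T\mid\chi_i(\theta)=1\text{ for all }i\in I\}$ is the linear space parallel to $X_C$. The identity component of $G_I$ is thus a subtorus $S$ of codimension $k_C$ that does not depend on $I$, and it has finite index in $G_I$. Each term of \eqref{eq:Z} is empty or a coset of $G_I$, which proves the first claim.

The set $J_C=[n]\cap J_C$ is itself one of the sets $I$. Hence every $\chi_i$ with $i\in J_C$ is constant on the cosets of $S$, and the second claim follows.
\end{proof}

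\begin{definition}
Let $m_C\geq0$ be the number of cosets in Lemma \ref{lem:Z}, and put
\[
  P_C(t):=m_C\,t^{k_C}(1+t)^{d-k_C}.
\]
\end{definition}

We say that a polynomial \emph{counts} a set of cells if its coefficient of $t^j$ is the number of $j$-cells, for all $j$. Homology is taken with integer coefficients.

\begin{cor}\label{cor:pair}
There is a closed subset $R\subseteq T$, which is a deformation retract of $T\setminus Z_C$, such that $T$ is obtained from $R$ by attaching cells counted by $P_C$. Moreover, $\Ho_*(T,T\setminus Z_C)$ is free, with Poincar\'e polynomial $P_C$.
\end{cor}

\begin{proof}
A subtorus is a direct factor, so we can write $T=S\times T'$ and $Z_C=S\times F$, where $T'$ is a torus of dimension $k_C$ and $F\subseteq T'$ has $m_C$ points. Let $B\subseteq T'$ be a union of small disjoint closed discs centered at these points, and let $R:=T\setminus(S\times\operatorname{int}B)$. Then $T\setminus Z_C$ retracts radially onto $R$, and
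\[
  T=R\cup_{S\times\partial B}(S\times B).
\]
The product cell structure of $S\cong(S^1)^{d-k_C}$ is counted by $(1+t)^{d-k_C}$. The products of its cells with the discs of $B$ are the required cells. Finally, $\Ho_*(T,T\setminus Z_C)\cong\Ho_*(S)\otimes\Ho_*(B,\partial B)$ by excision and the K\"unneth formula.
\end{proof}

\begin{es}
Consider the arrangement $z_1=1$, $z_1z_2^{-1}=1$, $z_1z_2=1$ in $(\C^*)^2$, which is the running example of \cite{dD}, and take $p=(3,1)$. The table lists the six chambers in a Euclidean order, each given by its range of polar angles.
\[
\begin{array}{c|c|c|c}
C & \dist(p,\overline C) & Z_C & P_C\\ \hline
(-45^\circ,45^\circ) & 0 & T & (1+t)^2\\
(45^\circ,90^\circ) & \sqrt2 & K_2^c & t(1+t)\\
(270^\circ,315^\circ) & \sqrt8 & K_3^c & t(1+t)\\
(90^\circ,135^\circ) & 3 & K_1^c & t(1+t)\\
(135^\circ,225^\circ) & \sqrt{10} & \{(1,1),(-1,-1)\} & 2t^2\\
(225^\circ,270^\circ) & \sqrt{10} & \{(1,1)\} & t^2
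\end{array}
\]
The last column sums to $1+5t+7t^2$.
\end{es}

\section{Minimality}\label{sec:min}

We show that the polynomial $P(t):=\sum_C P_C(t)$ counts both the cells of a model of $M$ and the generators of its homology.

\subsection{The cells}

We use two standard facts of homotopy theory.
\begin{itemize}
\item[(i)] Let a metrizable space $Y$ be the union of open sets $A$ and $U$. Let $Q$ be obtained from $R$ by attaching finitely many cells, and let $s:(Q,R)\to(U,U\cap A)$ be a map that gives homotopy equivalences $Q\to U$ and $R\to U\cap A$. Then $Y\simeq A\cup_{s|_R}Q$.

Indeed, $Y$ is equivalent to the double mapping cylinder of $A\leftarrow U\cap A\to U$, and hence to that of $A\leftarrow R\to Q$ \cite[Propositions 4G.2 and 4G.1]{Ha}. The latter is equivalent to the pushout because $R\to Q$ is a cofibration.

\item[(ii)] If $A$ is homotopy equivalent to a finite CW complex $A'$, then a space obtained from $A$ by attaching a $j$-cell is homotopy equivalent to a CW complex obtained from $A'$ by attaching a $j$-cell. This follows from \cite[Lemmas 3.6 and 3.7]{Mi} and cellular approximation.
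\end{itemize}

\begin{prop}\label{prop:cells}
The space $M$ is homotopy equivalent to a CW complex whose cells are counted by $P$.
\end{prop}

\begin{proof}
Apply (i) with $A=M_{\prec C}$ and $U=U_C$, with the pair $(T,R)$ of Corollary \ref{cor:pair}, and with the map $s_C$ from the proof of Lemma \ref{lem:cover}. We find that $M_{\preceq C}$ is homotopy equivalent to $M_{\prec C}$ with cells attached, and that these cells are counted by $P_C$. The claim follows from (ii) by induction along $\prec$, starting from the empty space.
\end{proof}

\subsection{The homology}

\begin{lemma}\label{lem:inj}
For every chamber $C$, the map $\Ho_*(M_{\preceq C},M_{\prec C})\to\Ho_*(M,M_{\prec C})$ is injective.
\end{lemma}

\begin{proof}
Put
\[
  O:=\{(\theta,x)\in M\mid x\in C_{I(\theta)\cap J_C}\},\qquad N:=O\cap\pi^{-1}(Z_C).
\]
The set $O$ contains $U_C$, and it is open for the same reason as $U_C$. By Lemma \ref{lem:Z}, $N$ is a finite union of sets $M\cap(W\times C_I)$, where $W$ is a coset of $S$, the set $I$ shields $C$, and $I\subseteq I(\theta)$ for all $\theta\in W$.

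\medskip
\noindent\emph{Claim 1: $N$ is closed in $M$.}
If $(\theta,x)\in M$ and $\theta\in W$, then $x\notin H_i$ for all $i\in I$. So $M\cap(W\times C_I)=M\cap(W\times\overline{C_I})$.

\medskip
\noindent\emph{Claim 2: $N$ is disjoint from $M_{\prec C}$.}
If $(\theta,x)\in W\times C_I$ lies in $U_D$, then $x\in D_{I(\theta)}\subseteq D_I$. So $D_I$ meets $C_I$, that is, $D\subseteq C_I$. Since $I$ shields $C$, we have $D\succeq C$.

\medskip
We obtain a commutative diagram, in which the unlabeled maps are induced by inclusions:
\[
\begin{array}{ccccc}
\Ho_*(U_C,U_C\cap M_{\prec C}) & \longrightarrow & \Ho_*(O,O\setminus N) & \xrightarrow{\ \pi_*\ } & \Ho_*(T,T\setminus Z_C)\\[4pt]
\big\downarrow & & \big\downarrow & & \\[4pt]
\Ho_*(M_{\preceq C},M_{\prec C}) & \longrightarrow & \Ho_*(M,M\setminus N). & &
\end{array}
\]
The vertical maps are excision isomorphisms, for the open covers $\{U_C,M_{\prec C}\}$ of $M_{\preceq C}$ and $\{O,M\setminus N\}$ of $M$. The composite of the top row is an isomorphism by Lemma \ref{lem:cover}. Hence the bottom map is injective. It factors through the map in the statement, which is therefore injective too.
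\end{proof}

\begin{prop}\label{prop:homology}
The group $\Ho_*(M)$ is free, with Poincar\'e polynomial $P$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:inj}, the long exact sequence of the triple $(M,M_{\preceq C},M_{\prec C})$ breaks into short exact sequences
\[
  0\to\Ho_j(M_{\preceq C},M_{\prec C})\to\Ho_j(M,M_{\prec C})\to\Ho_j(M,M_{\preceq C})\to0 .
\]
By excision, Lemma \ref{lem:cover} and Corollary \ref{cor:pair}, the left terms are free, with Poincar\'e polynomial $P_C$. For the last chamber the right terms vanish. Descending induction along $\prec$ shows that $\Ho_*(M,M_{\prec C})$ is free, with Poincar\'e polynomial $\sum_{D\succeq C}P_D$. For the first chamber $M_{\prec C}$ is empty, and this is the claim.
\end{proof}

\begin{teo}\label{teo:main}
For every toric arrangement $\A$, the space $M(\A)$ is minimal.
\end{teo}

\begin{proof}
By Proposition \ref{prop:homology}, the complex of Proposition \ref{prop:cells} has $\beta_k(M(\A))$ cells of dimension $k$, for all $k$.
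\end{proof}

\begin{cor}
For every toric arrangement $\A$ and every $k$, the groups $\Ho_k(M(\A);\Z)$ and $\Ho^k(M(\A);\Z)$ are free abelian.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:homology} with the universal coefficient theorem.
\end{proof}

\section{Application: affine arrangements}\label{sec:affine}

For hyperplane arrangements our argument recovers the cell count of Lofano and Paolini \cite{LP}.

\begin{prop}
Let $\HH$ be a finite arrangement of affine hyperplanes in $\R^d$. The complement of its complexification is homotopy equivalent to a minimal CW complex with one cell of dimension $k_C$ for each chamber $C$.
\end{prop}

\begin{proof}
Write the points of $\C^d$ as $x+\sqrt{-1}\,\theta$. The complexification of $H_i$ is then $K_i^c\times H_i$, where $K_i^c$ now denotes the linear hyperplane parallel to $H_i$ in $T:=\R^d$. Lemma \ref{lem:cover} and formula \eqref{eq:Z} hold with the same proofs.

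By Lemma \ref{lem:key}, every term of \eqref{eq:Z} equals the linear space $L$ parallel to $X_C$. So $Z_C=L$, and on this set $I(\theta)\cap J_C$ equals $J_C$, which shields $C$. The unit disc of $L^\perp$ and its boundary form a pair $(Q,R)$ whose inclusion in $(T,T\setminus Z_C)$ is a homotopy equivalence on both terms. With this pair, with $W=L$ and with $P_C=t^{k_C}$, the proofs of Section \ref{sec:min} apply unchanged.
\end{proof}

\begin{oss}
Our construction depends on a Euclidean structure and on the point $p$. Unlike the method of \cite{dD}, it does not provide an acyclic matching on a Salvetti complex, and it does not address oriented matroids that are not realizable.
\end{oss}

\end{document}
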